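\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand*{\bscr}{\mathscr B}
\newcommand*{\pscr}{\mathscr P}
\newcommand*{\vscr}{\mathscr V}
\newcommand*{\xscr}{\mathscr X}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\qbb}{\mathbb Q}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\I}{\mathrm i}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\ord}[1]{\mathsf o(#1)}
\newcommand*{\trd}[1]{\mathsf t(#1)}

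\begin{document}
\title[Algebraic relations between orbit norms]{Algebraic relations between orbit norms and local tests for $m$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jab{\l}o\'nski, Jung and Stochel proved that a Hilbert space operator $T$ is an $m$-isometry for some $m$ if $\|T^nh\|^2$ is a polynomial in $n$ for every $h$. We show that it is enough for the points $(n,\|T^nh\|^2)$ of a single generic orbit to lie on an irreducible algebraic curve for $n$ in an infinite set which contains $0$ and has greatest common divisor $1$. None of these requirements can be omitted. The proof rests on a dichotomy: either the norms along a generic orbit are algebraically independent, or $T^{*n}T^n$ satisfies a linear recurrence. Any relation between $\|h\|,\ldots,\|T^Nh\|$ forces a recurrence of order at most $N+\lfloor (N-1)/2\rfloor^2$, and this bound is attained for every $N$. For $m$-isometries the optimal bound is $N$.
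\end{abstract}
\maketitle

\section{Introduction and notation}
Throughout, $\hh$ is a nonzero complex Hilbert space and $\ogr{\hh}$ is the algebra of its bounded linear operators. Following Agler \cite{Ag}, one calls $T\in\ogr{\hh}$ an \emph{$m$-isometry}, where $m\Ge1$, if the operator
\[
\bscr_m(T)=\sum_{k=0}^m(-1)^k\binom mk T^{*k}T^k
\]
vanishes, and a \emph{strict} one if in addition $\bscr_{m-1}(T)\ne0$. Agler and Stankus \cite[p.\ 389]{AS} observed that $m$-isometries are exactly the operators for which each sequence $\|T^nh\|^2$ is a polynomial in $n$ of degree less than $m$. Jab{\l}o\'nski, Jung and Stochel \cite[Theorem~3.4]{JJS} removed the bound on the degree:
\begin{align}\label{jjs}
\begin{minipage}{66ex}
\emph{if $\|T^nh\|^2$ is a polynomial in $n$ for each $h\in\hh$, then $T$ is an $m$-isometry for some $m$.}
\end{minipage}
\end{align}
Their proof, based on Baire's theorem, needs the hypothesis only on a nonempty open set. They also showed that a strict $m$-isometry has polynomials of degree exactly $m-1$ on a dense open set, and that \eqref{jjs} can fail in an incomplete space \cite[Remark~6.5]{JJS}.

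The model for \eqref{jjs} is Kaplansky's theorem on locally algebraic operators \cite[Theorem~15]{Kap}. There each orbit may satisfy an arbitrary linear relation, whereas in \eqref{jjs} the shape of the relation is prescribed. Our aim is to allow arbitrary relations, including nonlinear ones. We prove that if $\|h\|,\ldots,\|T^Nh\|$ are subject to any constraint on a nonmeagre set of vectors, then $T^{*n}T^n$ satisfies a linear recurrence of order at most
\[
\kappa(N):=N+\Big\lfloor\frac{N-1}{2}\Big\rfloor^2,
\]
and that $\kappa(N)$ cannot be lowered for any $N$ (Theorem~\ref{kap}). The operators that arise are the hereditary roots of polynomials in the product $xy$ (cf.\ \cite{AHS}). Among $m$-isometries, $\kappa(N)$ can be replaced by $N$. Indeed, the polynomials $\|T^nh\|^2$ of a strict $m$-isometry fill a set with nonempty interior in the space of real polynomials of degree less than $m$ (Theorem~\ref{free}).

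These facts lead to our main results, Theorems~\ref{one} and~\ref{main}, which weaken three assumptions of \eqref{jjs} simultaneously. An open set of vectors is replaced by one generic vector. The graph of a polynomial is replaced by any irreducible algebraic curve. The set of all $n$ is replaced by any infinite set which contains $0$ and has greatest common divisor $1$, and no other set of exponents will do. If the curve is the graph of a polynomial of degree less than $m$, then $2m$ exponents suffice. We do not know whether this last number is optimal for $m\Ge3$ (see Remark~\ref{count}).

Two other lines of work are close to ours. Berm\'udez, D\'iaz Mendoza and Martin\'on \cite{BDM} used recurrences to show that $T^{\gcd(r,s)}$ is an $m$-isometry whenever $T^r$ and $T^s$ are (see also \cite{Mac}). In Hilbert spaces this is the case of Theorem~\ref{one} in which the exponents are the multiples of $r$ or $s$. Next, Bayart \cite{Bay} introduced \emph{$(m,p)$-isometries} on Banach spaces. By \cite{HMS}, these are the operators for which each $\|T^nx\|^p$ is a polynomial in $n$ of degree less than $m$. The possible values of $p$ were studied in \cite{HMS} and, for weighted shifts, in \cite{Gu}. We show that in \eqref{jjs} the power $2$ may be replaced by a positive real power depending on $h$, and we determine all $(m,p)$-isometries on Hilbert spaces (Corollary~\ref{mp}). A parallel question for subnormality, with a fixed power, is answered by different methods in \cite{ASS}.

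Section~\ref{S2} contains the linear algebra we need. Relations between orbit norms are studied in Section~\ref{S3} for general operators and in Section~\ref{S4} for $m$-isometries. The local tests are proved in Section~\ref{S5}. In Section~\ref{S6} we extend \eqref{jjs} to Banach spaces, identify the inner product spaces in which it is true, and show that our stronger test does not extend to either setting.

We write $\zbb_+=\{0,1,2,\ldots\}$ and $\nbb=\{1,2,\ldots\}$. For a selfadjoint $A\in\ogr{\hh}$ put $\hat A(h)=\is{Ah}{h}$, and let $\pscr(\hh)$ be the real algebra generated by these functions and the constants. Its members are continuous, and they are real polynomials on every finite dimensional subspace. Hence $\pscr(\hh)$ is an integral domain, and its nonzero members have closed nowhere dense zero sets. A subset of $\hh$ is called \emph{thin} if it is covered by countably many such zero sets. Thin sets are meagre, so a nonempty open set is never thin. An (\emph{irreducible}) \emph{algebraic curve} is the zero set of a nonzero (irreducible) polynomial in $\rbb[x,y]$. Linear recurrences have constant coefficients unless stated otherwise.

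\section{\label{S2}Spaces of selfadjoint operators}
We start with a form of the Jacobian criterion.

\begin{lem}\label{jac}
Let $A_1,\ldots,A_N\in\ogr{\hh}$ be selfadjoint. Then $\hat A_1,\ldots,\hat A_N$ are algebraically independent over $\rbb$ if and only if $A_1h,\ldots,A_Nh$ are linearly independent over $\rbb$ for some $h\in\hh$. In this case the map $(\hat A_1,\ldots,\hat A_N)\colon\hh\to\rbb^N$ is open on a dense open subset of $\hh$.
\end{lem}

\begin{proof}
The differential of the map at $h$ is $g\mapsto(2\operatorname{Re}\is{A_jh}{g})_{j=1}^N$. It is onto precisely when the vectors $A_jh$ are independent over $\rbb$, that is, when $\det[\operatorname{Re}\is{A_ih}{A_jh}]\ne0$. This determinant belongs to $\pscr(\hh)$. If it is nonzero somewhere, then the map is a submersion on a dense open set. It is open there, and so its components are algebraically independent.

Conversely, assume algebraic independence. For a finite dimensional subspace $E\subseteq\hh$, let $J_E$ be the prime ideal of polynomial relations between the functions $\hat A_j|_E$. These ideals decrease as $E$ grows, and their intersection is $\{0\}$. Chains of prime ideals in $\rbb[x_1,\ldots,x_N]$ have bounded length, so $J_E=\{0\}$ for some $E$. The classical Jacobian criterion on $E$ now gives a point at which the differential is onto.
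\end{proof}

Part (i) below comes from the basic lemma on locally linearly dependent operators (see \cite{BS,MS} and the account in \cite[Section~3]{dSP}). We include its proof. Part (ii) exploits the fact that the space is real while its members are complex linear.

\begin{pro}\label{lld}
Let $\vscr\subseteq\ogr{\hh}$ be a finite dimensional real space of selfadjoint operators, and let $h\in\hh$ maximize $N=\dim_\rbb\vscr h$. Then
\begin{enumerate}
\item[(i)] each $A\in\vscr$ with $Ah=0$ has range in $\kk:=\vscr h\cap\I\vscr h$,
\item[(ii)] $\dim_\rbb\vscr\Le\kappa(N)$ provided $I\in\vscr$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Choose $A_1,\ldots,A_N\in\vscr$ such that the vectors $A_jh$ form a basis of $\vscr h$. For $g\in\hh$ and real $t\ne0$, the vectors
\[
A_1(h+tg),\ \ldots,\ A_N(h+tg),\ t^{-1}A(h+tg)=Ag
\]
are dependent over $\rbb$. Letting $t\to0$, we get $Ag\in\vscr h$. Since the range of $A$ is a complex subspace, it lies in $\kk$.

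(ii) Here $h\ne0$ and $h\in\vscr h$. For $g\in\kk$ the number $\is gh$ is both real and purely imaginary, so $\kk\perp h$. Thus the complex space $\kk$ is a proper subspace of $\vscr h$, and $\dim_\cbb\kk\Le\lfloor(N-1)/2\rfloor$. The selfadjoint operators with range in $\kk$ form a real space of dimension $(\dim_\cbb\kk)^2$. By (i) this space contains the kernel of the map $\vscr\ni A\mapsto Ah$, which has rank $N$.
\end{proof}

\section{\label{S3}Relations between orbit norms}
For $T\in\ogr{\hh}$ put
\[
q_n(h)=\|T^nh\|^2,\qquad \Gamma_N=(q_0,\ldots,q_N),\qquad \Phi(X)=T^*XT .
\]
Let $\trd T$ be the transcendence degree of $\rbb[q_0,q_1,\ldots]\subseteq\pscr(\hh)$ over $\rbb$, and let $\ord T$ be the dimension of the real span of the operators $T^{*n}T^n=\Phi^n(I)$. If $\ord T$ is finite, it is the least order of a linear recurrence satisfied by $T^{*n}T^n$. Clearly $\trd T\Le\ord T$.

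\begin{lem}\label{block}
If $q_0,\ldots,q_N$ are algebraically dependent over $\rbb$, then $\trd T\Le N$.
\end{lem}

\begin{proof}
Substituting $Th$ for $h$ shows that if $q_a,\ldots,q_b$ are dependent, then so are $q_{a+1},\ldots,q_{b+1}$. Hence for each $n\Ge N$ there is a least $k\Ge0$ such that $q_{n-k},\ldots,q_n$ are dependent. The functions $q_{n-k},\ldots,q_{n-1}$ are independent, since otherwise their shift would contradict the minimality of $k$. Thus $q_n$ is algebraic over $\rbb(q_0,\ldots,q_{n-1})$ and, by induction, over $\rbb(q_0,\ldots,q_{N-1})$.
\end{proof}

\begin{thm}\label{kap}
For $T\in\ogr{\hh}$ and $N\in\nbb$, the following are equivalent\/{\rm:}
\begin{enumerate}
\item[(i)] $\trd T\Le N$,
\item[(ii)] $\Gamma_N$ maps some nonmeagre subset of $\hh$ into a meagre subset of $\rbb^{N+1}$,
\item[(iii)] there are a countable field $K\subseteq\rbb$ and a nonthin set of vectors $h$ for which $\|h\|^2,\ldots,\|T^Nh\|^2$ are algebraically dependent over $K$.
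\end{enumerate}
If they hold, then $\ord T\Le\kappa(N)$. For each $N$, equality is attained by an operator on a finite dimensional space.
\end{thm}

\begin{proof}
If (i) holds, then $P\circ\Gamma_N=0$ for some nonzero real polynomial $P$, which gives (ii) and (iii). If (i) fails, then $q_0,\ldots,q_N$ are independent by Lemma~\ref{block}. The vectors in (iii) are then zeros of countably many nonzero functions $P\circ\Gamma_N\in\pscr(\hh)$, so (iii) fails. By Lemma~\ref{jac}, $\Gamma_N$ is open on a dense open set. Hence preimages of closed nowhere dense sets are closed and nowhere dense, and (ii) fails too.

Assume (i), and let $\vscr$ be the real span of $I,T^*T,\ldots,T^{*n}T^n$. Lemma~\ref{jac} gives $\dim_\rbb\vscr h\Le N$ for all $h$. Since $\kappa$ is increasing, Proposition~\ref{lld} yields $\dim_\rbb\vscr\Le\kappa(N)$ for every $n$.

For sharpness, take a basis $e_1,\ldots,e_d$ of $\cbb^d$ in which no two vectors are orthogonal, and put $Te_j=z_je_j$ with $z_j=2^j\mathrm e^{\I j/d}$. The $d^2$ numbers $z_j\bar z_k$ are distinct and differ from $1$, and
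\[
\is{f(\Phi)(I)e_j}{e_k}=f(z_j\bar z_k)\is{e_j}{e_k},\quad f\in\cbb[x].
\]
Hence $\ord T\Ge d^2=\kappa(2d-1)$. For $h\ne0$, all vectors $T^{*n}T^nh$ lie in the real hyperplane $\{g\colon\is gh\in\rbb\}$, so $\trd T\Le2d-1$ by Lemma~\ref{jac}. The same arguments, applied to each summand, give $\ord{T\oplus I_\cbb}\Ge d^2+1=\kappa(2d)$ and $\trd{T\oplus I_\cbb}\Le2d$.
\end{proof}

\begin{cor}\label{dich}
For each $T\in\ogr{\hh}$ exactly one of the following holds\/{\rm:}
\begin{enumerate}
\item[(a)] $T^{*n}T^n$ satisfies a linear recurrence,
\item[(b)] $q_0,q_1,\ldots$ are algebraically independent over $\rbb$, and for $h$ outside a thin set the numbers $\|T^nh\|$, $n\in\zbb_+$, are algebraically independent over $\qbb$.
\end{enumerate}
\end{cor}

\begin{proof}
The two cases exclude each other. If (a) fails, the $q_n$ are independent by Lemma~\ref{block} and Theorem~\ref{kap}. The rest of (b) follows because there are only countably many polynomials over $\qbb$.
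\end{proof}

For instance, (a) holds whenever each sequence $\|T^nh\|^2$ satisfies its own linear recurrence with polynomial coefficients, since its terms then lie in a finitely generated field.

\section{\label{S4}Orbit norms of $m$-isometries}
In this section $T$ is a strict $m$-isometry, and our goal is the equality $\trd T=m$. Put $D_j=(-1)^j\bscr_j(T)$. Then $D_m=0\ne D_{m-1}$ and
\begin{equation}\label{Dj}
D_{j+1}=T^*D_jT-D_j,\qquad T^{*n}D_jT^n=\sum_{k\Ge0}\binom nk D_{j+k}.
\end{equation}
In particular $\|T^n\|^2=O(n^{m-1})$ and $D_{m-1}=(m-1)!\lim_n n^{1-m}T^{*n}T^n\Ge0$. Let $\vscr_j$ be the real span of $D_j,\ldots,D_{m-1}$, with $\vscr_m=\{0\}$. Two lemmas are needed. The first uses the familiar method of leading monomials.

\begin{lem}\label{path}
Let $c_l=\sum_{a+b\Le l}c_{l;a,b}\,x_ay_b\in\cbb[x_0,\ldots,x_d,y_0,\ldots,y_d]$ for $l=0,\ldots,d$, and put $\mu_{a,b}=c_{a+b;a,b}$. If $\mu_{0,0}\ne0$ and
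\[
\mu_{a,b}=\mu_{a+1,b}+\mu_{a,b+1},\quad a+b<d,
\]
then $c_0,\ldots,c_d$ are algebraically independent over $\cbb$.
\end{lem}

\begin{proof}
The hypothesis provides a path $(0,0)=(a_0,b_0),\ldots,(a_d,b_d)$ along which $\mu$ does not vanish and each step of which increases one coordinate by $1$. It suffices to prove independence after setting $x_a=0$ for $a>a_d$ and $y_b=0$ for $b>b_d$.

Give the $l$th step the weight $d+1-l$. Give $x_a$ the total weight of the first $a$ horizontal steps, and $y_b$ that of the first $b$ vertical steps. The weight of $x_ay_b$ is then that of a set of $a+b$ steps. Among sets of at most $l$ steps, the first $l$ steps form the unique heaviest one. So the part of $c_l$ of highest weight is $\mu_{a_l,b_l}x_{a_l}y_{b_l}$. Each of these monomials contains a variable absent from the earlier ones, so they are algebraically independent. A nontrivial relation between the $c_l$ would give one between these monomials on taking parts of highest weight.
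\end{proof}

\begin{lem}\label{tail}
If $0\Le j\Le m-1$ and $D_j$ has finite rank, then $\hat D_j,\ldots,\hat D_{m-1}$ are algebraically independent over $\rbb$.
\end{lem}

\begin{proof}
By \eqref{Dj}, all members of $\vscr_j$ have finite rank. Thus $\hh_0=\bigcap_{A\in\vscr_j}\ker A$ has finite codimension, and we may regard $\vscr_j$ as a space of matrices on $\hh_0^\perp$.

{\sc Step 1.} \emph{The space $\hh_0$ is invariant for $T$.}

For $A\in\vscr_j$, the sequence $T^{*n}AT^n$ is a polynomial in $n$ with coefficients in $\vscr_j$. A minor which is nonzero at $n=0$ is nonzero for large $n$, while the rank is nonincreasing in $n$. Therefore $T^*AT$ and $A$ have equal ranks, and $T^*$ is injective on the range of $A$. If $g\in\hh_0$, then $T^*ATg=0$, whence $ATg=0$.

{\sc Step 2.} \emph{We may assume that there is $h$ such that $\hat D_{m-1}(h)>0$ and $h_a:=(T-I)^ah\in\hh_0$ for large $a$.}

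The space $\hh/\hh_0$ is spanned by generalized eigenvectors of the operator induced by $T$. So there are $h\in\hh$ and $z\in\cbb$ with $D_{m-1}h\ne0$ and $(T-zI)^ah\in\hh_0$ for large $a$. Positivity of $D_{m-1}$ gives $\hat D_{m-1}(h)>0$. Let $g$ be the last of the vectors $(T-zI)^ah$ outside $\ker D_{m-1}$. Since $T^*D_{m-1}T=D_{m-1}$,
\[
0<\hat D_{m-1}(g)=\hat D_{m-1}(Tg)=|z|^2\hat D_{m-1}(g).
\]
Hence $|z|=1$, and replacing $T$ by $\bar zT$ changes none of the $D_i$.

{\sc Step 3.} \emph{If $j\Le i\Le m-1$ and $a+b>m-1-i$, then $\is{D_ih_a}{h_b}=0$.}

By Step 2, the function
\[
\varphi(s,t):=\is{D_iT^sh}{T^th}=\sum_{a,b}\binom sa\binom tb\is{D_ih_a}{h_b},\quad s,t\in\zbb_+,
\]
is a polynomial. We have to show that its total degree is at most $m-1-i$. Let $R\in\nbb$ and $s,t\in\{0,\ldots,R\}$. The polynomial $u(n)=\is{T^{n+s}h}{T^{n+t}h}$ has degree less than $m$, and its values at $0,R,\ldots,(m-1)R$ are $O(R^{m-1})$, uniformly in $s,t$. Lagrange interpolation applied to $u(Rx)$ shows that the coefficient of $x^l$ in $u$ is $O(R^{m-1-l})$. Now $\varphi(s,t)$ is the $i$th difference of $u$ at $0$, which is a fixed linear combination of the coefficients with $l\Ge i$. Thus $\varphi=O(R^{m-1-i})$ on $\{0,\ldots,R\}^2$, and the degree bound follows.

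{\sc Step 4.} Put $d=m-1-j$ and
\[
c_l=\sum_{a,b=0}^d\is{D_{m-1-l}h_a}{h_b}\,x_ay_b,\quad l=0,\ldots,d .
\]
By Step 3, only terms with $a+b\Le l$ occur. By Step 2, $\mu_{0,0}\ne0$. Since $Th_a=h_a+h_{a+1}$, formula \eqref{Dj} gives
\[
\is{D_{i+1}h_a}{h_b}=\is{D_ih_{a+1}}{h_b}+\is{D_ih_a}{h_{b+1}}+\is{D_ih_{a+1}}{h_{b+1}}.
\]
For $a+b<d$ take $i=m-2-a-b\Ge j$. The last term then vanishes by Step 3, and we obtain $\mu_{a,b}=\mu_{a+1,b}+\mu_{a,b+1}$. By Lemma~\ref{path}, the $c_l$ are algebraically independent. Finally, $c_l(x,\bar x)=\hat D_{m-1-l}(\sum_ax_ah_a)$, and a polynomial which vanishes at all points $(x,\bar x)$ is zero. So there is no nontrivial relation between $\hat D_j,\ldots,\hat D_{m-1}$.
\end{proof}

\begin{thm}\label{free}
If $T\in\ogr{\hh}$ is a strict $m$-isometry, then $\trd T=\ord T=m$. On a dense open subset of $\hh$, the assignment of the polynomial $\|T^nh\|^2$ to $h$ is an open map into the space of real polynomials of degree less than $m$.
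\end{thm}

\begin{proof}
By \eqref{Dj} and Lemma~\ref{jac}, it is enough to show that $\hat D_0,\ldots,\hat D_{m-1}$ are algebraically independent. Suppose they are not, and take the largest $j$ for which $\hat D_j,\ldots,\hat D_{m-1}$ are dependent. Then $j\Le m-2$. By Lemma~\ref{jac}, $\dim_\rbb\vscr_jg\Le m-1-j$ for all $g$, while $D_{j+1}h,\ldots,D_{m-1}h$ are independent over $\rbb$ for some $h$. So $Ah=0$ for some $A\in D_j+\vscr_{j+1}$, and $A$ has finite rank by Proposition~\ref{lld}(i). Applying $X\mapsto T^*XT-X$ repeatedly to $A$, we obtain finite rank operators in $D_i+\vscr_{i+1}$ for $i=j,\ldots,m-1$. They span $\vscr_j$. Hence $D_j$ has finite rank, contrary to Lemma~\ref{tail}.
\end{proof}

\begin{rem}
It follows that an $m$-isometry which satisfies the conditions of Theorem~\ref{kap} is an $N$-isometry, and strict $N$-isometries show that this is optimal. Complex scalars are essential. The Jordan block with eigenvalue $1$ on $\rbb^2$ is a strict $3$-isometry, yet its orbits depend on only two parameters.\hfill$\diamondsuit$
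\end{rem}

\section{\label{S5}Local tests for $m$-isometries}
Two further lemmas precede the main results. The first relies on the Skolem--Mahler--Lech theorem \cite{Lech} in the following form:
\begin{align}\label{sml}
\begin{minipage}{66ex}
\emph{if $s\Ge1$, $u_1,\ldots,u_s\in\cbb[x]$ and $z_1,\ldots,z_s\in\cbb$ are nonzero, and no quotient $z_i/z_j$ with $i\ne j$ is a root of unity, then $\sum_ju_j(n)z_j^n=0$ for only finitely many $n\in\zbb_+$.}
\end{minipage}
\end{align}

\begin{lem}\label{curve}
Let a real sequence $\gamma_n$ satisfy a linear recurrence, and let $P\in\rbb[x,y]$ be nonzero. If $P(n,\gamma_n)=0$ for infinitely many $n$, then there is $u\in\rbb[x]$ such that $P(x,u(x))=0$ and $\gamma_n=u(n)$ for infinitely many $n$.
\end{lem}

\begin{proof}
For large $n$ we have $\gamma_n=\sum_ju_j(n)z_j^n$ with $u_j\in\cbb[x]$ and $z_j\ne0$. Choose $k\in\nbb$ such that the multiplicative group generated by the $z_j^k$ is torsion free, and let $w_1,\ldots,w_s$ be a basis of this group (possibly empty). Choose $l$ such that $P(l+kn,\gamma_{l+kn})=0$ for infinitely many $n$. For large $n$,
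\[
\gamma_{l+kn}=U(n,w_1^n,\ldots,w_s^n),\quad\text{where } U\in\cbb[x][y_1^{\pm1},\ldots,y_s^{\pm1}].
\]
Distinct monomials in the $y_i$ give distinct elements of the group, so \eqref{sml} forces the Laurent polynomial $P(l+kx,U)$ to be zero. Thus $U$ is algebraic over $\cbb(x)$. As $\cbb(x)$ is algebraically closed in $\cbb(x,y_1,\ldots,y_s)$, we get $U\in\cbb[x]$. Put $u(x)=U((x-l)/k)$. This polynomial is real because it takes real values at infinitely many integers.
\end{proof}

For $F\subseteq\zbb_+$ with at least two elements, put
\[
l(F)=\min F,\qquad k(F)=\gcd\{n-l(F)\colon n\in F\}.
\]
We call $F$ \emph{primitive} if $l(F)=0$ and $k(F)=1$. Recall that a sequence $\gamma_n$ agrees on $F$ with a polynomial of degree less than $m$ if and only if its divided differences of order $m$ vanish there:
\begin{equation}\label{dd}
\sum_{n\in G}\frac{\gamma_n}{\prod_{j\in G\setminus\{n\}}(n-j)}=0,\quad G\subseteq F,\ \operatorname{card}G=m+1 .
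\end{equation}

\begin{lem}\label{2m}
Let $T\in\ogr{\hh}$ and $m\in\nbb$, and let $F\subseteq\zbb_+$ have at least $2m$ elements. If $\gamma_n=\|T^nh\|^2$ satisfies \eqref{dd} for every $h\in\hh$, then
\begin{equation}\label{quasi}
T^{*l}\bscr_m(T^k)T^l=0
\end{equation}
with $l=l(F)$ and $k=k(F)$.
\end{lem}

\begin{proof}
The ideal $\{f\in\cbb[x]\colon f(\Phi)(I)=0\}$ contains the nonzero polynomials obtained by writing $x^n$ for $\gamma_n$ on the left of \eqref{dd}. Let $\chi$ be its monic generator. Since $\chi$ divides these polynomials, every solution of the recurrence with characteristic polynomial $\chi$ satisfies \eqref{dd}.

Let $z\ne0$ be a root of $\chi$. Then $z^n=u(n)$ on $F$ for some $u\in\cbb[x]$ of degree less than $m$. The function $|z|^{2t}-|u(t)|^2$ has at least $2m$ real zeros. By Rolle's theorem its derivative of order $2m-1$, namely $(2\log|z|)^{2m-1}|z|^{2t}$, has a zero. Hence $|z|=1$. Now the polynomial $1-|u(t)|^2$ has more than $2m-2$ zeros, so $u$ is constant. Thus $z^n$ is constant on $F$, and $z^k=1$.

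If the multiplicity of $z$ exceeded $m$, then $n^mz^n$, and therefore $n^m$, would satisfy \eqref{dd}, which is false. If $0$ were a root of multiplicity greater than $l$, then the indicator of $\{l\}$ would satisfy \eqref{dd}. This would give a nonzero polynomial of degree less than $m$ with at least $2m-1\Ge m$ zeros. Consequently $\chi$ divides $x^l(x^k-1)^m$, which is \eqref{quasi}.
\end{proof}

Condition \eqref{quasi} says that $T^k$ is an $m$-isometry on the closure of the range of $T^l$.

Call $h\in\hh$ \emph{$T$-generic} if every polynomial relation with rational coefficients between the numbers $\|T^nh\|^2$ remains true when $h$ is replaced by any other vector. There are countably many possible relations, so all vectors outside a thin set are $T$-generic.

\begin{thm}\label{one}
Let $T\in\ogr{\hh}$, let $h$ be a $T$-generic vector, and let $F\subseteq\zbb_+$.
\begin{enumerate}
\item[(i)] If $m\in\nbb$, $F$ has at least $2m$ elements and $\|T^nh\|^2$ agrees on $F$ with a polynomial of degree less than $m$, then \eqref{quasi} holds with $l=l(F)$ and $k=k(F)$.
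\item[(ii)] If $F$ is infinite and the points $(n,\|T^nh\|^2)$, $n\in F$, lie on an irreducible algebraic curve, then the same conclusion holds for some $m\in\nbb$.
\end{enumerate}
In both cases $T$ is an $m$-isometry if $F$ is primitive.
\end{thm}

\begin{proof}
Write $\gamma_n=\|T^nh\|^2$.

(i) The equations \eqref{dd} have rational coefficients, so they hold for all vectors. Apply Lemma~\ref{2m}.

(ii) Let $P$ be an irreducible polynomial defining the curve. For all but finitely many $n$, the polynomial $P(n,\cdot)$ is nonzero. So infinitely many of the $\gamma_n$ are algebraic over the field generated by the coefficients of $P$, which has finite transcendence degree over $\qbb$. The $\gamma_n$ are therefore algebraically dependent over $\qbb$, and by genericity so are the functions $q_n$. By Corollary~\ref{dich}, $\gamma_n$ satisfies a linear recurrence. Lemma~\ref{curve} yields $u\in\rbb[x]$ such that $y-u(x)$ divides $P$. By irreducibility, $P$ is a constant multiple of $y-u(x)$. Hence $\gamma_n=u(n)$ on the whole of $F$, and (i) applies.
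\end{proof}

The announced strengthening of \eqref{jjs} can now be stated without reference to generic vectors.

\begin{thm}\label{main}
For $T\in\ogr{\hh}$, the following are equivalent\/{\rm:}
\begin{enumerate}
\item[(i)] $T$ is an $m$-isometry for some $m\in\nbb$,
\item[(ii)] for each $h$ in a nonthin set, there is an infinite primitive set $F_h$ such that the points $(n,\|T^nh\|^2)$, $n\in F_h$, lie on an irreducible algebraic curve depending on $h$,
\item[(iii)] for each $h$ in a nonthin set, there are $m_h\in\nbb$ and a primitive set with at least $2m_h$ elements on which $\|T^nh\|^2$ agrees with a polynomial of degree less than $m_h$,
\item[(iv)] for each $h$ in a nonmeagre set, there is a real $p_h>0$ such that $\|T^nh\|^{p_h}$ is a polynomial in $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Plainly (i) implies the other conditions. A nonthin set contains a $T$-generic vector, so each of (ii) and (iii) implies (i) by Theorem~\ref{one}.

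(iv)$\Rightarrow$(i) There are $d\in\nbb$ and a nonmeagre set $S$ on which the polynomials in (iv) have degree at most $d$. Consider the smooth map
\[
(r,s)\mapsto(r(0)^s,\ldots,r(d+2)^s)\in\rbb^{d+3},
\]
where $s>0$ and $r$ is a real polynomial of degree at most $d$ which is positive at $0,\ldots,d+2$. Its domain is open in $\rbb^{d+2}$, so its image is a $\sigma$-compact null set, and hence is meagre. This image and the coordinate hyperplanes cover $\Gamma_{d+2}(S)$. By Theorem~\ref{kap}, $\ord T<\infty$.

Fix a $T$-generic $h\in S$ and write $\gamma_n=\|T^nh\|^2=r(n)^s$, where $s=2/p_h$. By Theorem~\ref{one}(i), it suffices to show that $\gamma_n$ is a polynomial in $n$. We may assume that $r$ is not constant. Then $\gamma_n$ grows like $n^\alpha$ with $\alpha=s\deg r>0$, so $\sum_n\gamma_nx^n$ grows like $(1-x)^{-\alpha-1}$ as $x\uparrow1$. This function is rational, so $\alpha$ is an integer and $s=a/b$ with $a,b\in\nbb$. Apply Lemma~\ref{curve} to $P=y^b-r(x)^a$. We get $u\in\rbb[x]$ with $u^b=r^a$ and $\gamma_n=u(n)$ infinitely often. Thus $u\ne0$, $\gamma_n=|u(n)|$ for all $n$, and there is $l$ such that $\gamma_n=u(n)$ for $n\Ge l$.

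Suppose that $\gamma_n=-u(n)$ for some $n$. Lagrange interpolation gives rational numbers $c_i$ such that $v(n)=\sum_{i=0}^{\deg u}c_iv(l+i)$ for all polynomials $v$ with $\deg v\Le\deg u$. Then $\gamma_n+\sum_ic_i\gamma_{l+i}=0$. By genericity, this relation also holds for the vectors $T^th$. For $t\Ge l$ it reads $2u(n+t)=0$, which contradicts $u\ne0$. Hence $\gamma_n=u(n)$ for all $n$.
\end{proof}

If irreducibility and primitivity are both dropped, one still obtains an exact description.

\begin{cor}
For $T\in\ogr{\hh}$, the following are equivalent\/{\rm:}
\begin{enumerate}
\item[(i)] for each $h$ in a nonthin set, some algebraic curve contains infinitely many of the points $(n,\|T^nh\|^2)$,
\item[(ii)] \eqref{quasi} holds for some $l\in\zbb_+$ and $k,m\in\nbb$.
\end{enumerate}
\end{cor}

\begin{proof}
Given (i), take a $T$-generic vector in the set, pass to an irreducible component containing infinitely many of the points, and use Theorem~\ref{one}(ii). Given (ii), $\|T^{l+kn}h\|^2$ is a polynomial in $n$ for all $h$.
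\end{proof}

\begin{cor}\label{mp}
Let $T\in\ogr{\hh}$ be nonisometric, $m\in\nbb$ and $p>0$. Then $T$ is an $(m,p)$-isometry if and only if $p=2k$ for some $k\in\nbb$ and $T$ is a $\mu$-isometry for some $\mu$ with $k(\mu-1)\Le m-1$.
\end{cor}

\begin{proof}
Sufficiency follows by taking $k$th powers of polynomials. Conversely, Theorem~\ref{main} shows that $T$ is a strict $\mu$-isometry for some $\mu\Ge2$. By Theorem~\ref{free}, there is $h$ such that $u(n)=\|T^nh\|^2$ has degree $\mu-1$ and simple roots. Let $r$ be the polynomial with $r(n)=u(n)^{p/2}$. Comparing growth, we see that $p/2=\deg r/(\mu-1)$, so $r^{\mu-1}=u^{\deg r}$. Comparing multiplicities at a root of $u$, we conclude that $k=p/2$ is an integer, and $k(\mu-1)=\deg r\Le m-1$.
\end{proof}

\begin{rem}
Every requirement in Theorem~\ref{main}(ii) is needed. Finitely many of the points always lie on the graph of a polynomial. If $0\notin F$, the operator $T=0$ passes the test on $F$. If $F\subseteq k\zbb_+$ with $k\Ge2$, take a nonunitary $T$ on $\cbb^2$ with $T^k=I$. Its orbit norms are constant on $F$. It is not an $m$-isometry, because some sequence of its orbit norms is periodic and nonconstant. For the same $T$, all the points of an orbit lie on $k$ horizontal lines, so irreducibility is needed. When $k=2$, the orbit norms are constant on the real hypersurface $\|Th\|=\|h\|$, so thin sets of vectors cannot be admitted in general.\hfill$\diamondsuit$
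\end{rem}

\begin{rem}\label{count}
For $m\Ge2$, the number $2m$ in Theorem~\ref{one}(i) cannot be replaced by $m+1$. Put $\beta_n=2+(-1/m)^n$, and let $W$ be the unilateral weighted shift with weights $(\beta_{n+1}/\beta_n)^{1/2}$. Each sequence $\|W^nh\|^2$ has the form $a+b(-1/m)^n$, and not all of them are constant. So $W$ is not a $\mu$-isometry for any $\mu$. These sequences satisfy the recurrence with characteristic polynomial $(x-1)^m(mx+1)$, in which the coefficient of $x$ is zero. Up to a factor, its first equation is \eqref{dd} for the primitive set $F=\{0,2,3,\ldots,m+1\}$. The least admissible number thus lies between $m+2$ and $2m$, which determines it only for $m=2$.\hfill$\diamondsuit$
\end{rem}

\section{\label{S6}Normed spaces and inner product spaces}
The statement \eqref{jjs} itself requires neither an inner product nor completeness. The next result covers all Banach spaces, and its second half completes \cite[Remark~6.5]{JJS} to a characterization.

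\begin{pro}\label{normed}
Let $p>0$, and let $\xscr$ be a normed space such that
\begin{equation}\label{ssigma}
\text{$\xscr$ is not the union of an increasing sequence of proper closed subspaces.}
\end{equation}
If $T$ is a continuous linear operator on $\xscr$ and $\|T^nx\|^p$ is a polynomial in $n$ for each $x\in\xscr$, then $T$ is an $(m,p)$-isometry for some $m$. For $p=2$, this conclusion fails in every inner product space which violates \eqref{ssigma}.
\end{pro}

\begin{proof}
Let $\xscr_m$ consist of the vectors whose polynomials have degree less than $m$. This set is closed, being defined by the vanishing of $m$th differences. It equals $\{x\colon\|T^nx\|=O(n^{(m-1)/p})\}$, so it is a subspace. By \eqref{ssigma}, $\xscr_m=\xscr$ for some $m$.

Now let an inner product space $\xscr$ be the union of closed subspaces $\{0\}=\xscr_0\subsetneq\xscr_1\subsetneq\cdots$. Choose unit vectors $e_k\in\xscr_k\setminus\xscr_{k-1}$ and functionals $f_k$ with $\|f_k\|\Le2^{-k}$, $f_k|_{\xscr_{k-1}}=0$ and $f_k(e_k)\ne0$. The sum $Lx=\sum_{k\Ge2}f_k(x)e_{k-1}$ is finite for each $x$ and defines a continuous operator. We have $L\xscr_k\subseteq\xscr_{k-1}$ and $L^{k-1}e_k=f_2(e_2)\cdots f_k(e_k)e_1\ne0$. For $T=I+L$, every $\|T^nx\|^2$ is therefore a polynomial in $n$, and $\|T^ne_k\|^2$ has degree $2k-2$.
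\end{proof}

In contrast, Theorem~\ref{main} fails for general norms already in dimension three.

\begin{exa}
On $\cbb^3$ let $Tx=(x_1+x_2,x_2,x_3)$, $w=|x_2|^2+|x_3|^2$ and $Q=|x_1|^2+w$. For $k\Ge2$, choose nonzero smooth functions $\psi_k\Ge0$ with pairwise disjoint supports in $(0,\frac12)$. Put $\varphi_k=w^2\psi_k(|x_2|^2/w)$, with $\varphi_k=0$ where $w=0$. These functions are of class $C^2$ and satisfy $\varphi_k\circ T=\varphi_k$. Take $\epsilon_k>0$ so small that
\[
G_k=Q\big((1+\epsilon_k\varphi_k/Q^2)^{1/k}-1\big)
\]
and its first two differentials have norm at most $2^{-k}$ on the Euclidean unit sphere. The function $Q+\sum_kG_k$ is absolutely homogeneous of degree $2$, and off the origin it is positive and has positive definite Hessian. It is therefore the square of a norm $\|\cdot\|_*$.

Fix $x$ and put $u(n)=Q(T^nx)$. If all $\varphi_k(x)$ vanish, as they do on the open set $|x_2|>|x_3|$, then $\|T^nx\|_*^2=u(n)$ is a polynomial. Otherwise $\delta=\epsilon_k\varphi_k(x)>0$ for exactly one $k$, the polynomial $u$ has degree $2$, and
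\[
\|T^nx\|_*^{2k}=u(n)^{k-2}(u(n)^2+\delta).
\]
The roots of $u^2+\delta$ are not roots of $u$, and they are simple because the critical value of $u$ is real. By Eisenstein's criterion, the curve $y^k=u^{k-2}(u^2+\delta)$ is irreducible. So conditions (ii)--(iv) of Theorem~\ref{main} all hold. However, if in the second case $\|T^nx\|_*^p$ is a polynomial $r$, then $p=\deg r$ and $r^{2k}=(u^{k-2}(u^2+\delta))^p$, so $2k$ divides $p$. As $k$ is arbitrary, $T$ is not an $(m,p)$-isometry for any $m$ and $p$.\hfill$\diamondsuit$
\end{exa}

Nor can completeness be relaxed to \eqref{ssigma} in Theorem~\ref{main}.

\begin{exa}
Let $\xscr$ be the linear span in $L^2[0,1]$ of the functions $t^\alpha$ with real $\alpha\Ge0$. If $\xscr$ is a countable union of closed subspaces, then one of them contains $t^\alpha$ for infinitely many $\alpha\in[1,2]$. That subspace equals $\xscr$, because $\alpha\mapsto\is{t^\alpha}{g}$ is analytic for each $g\in L^2[0,1]$. Thus \eqref{ssigma} holds. Let $T$ be multiplication by $t$. Since $\is{T^nt^\alpha}{T^nt^\beta}=(2n+\alpha+\beta+1)^{-1}$, each $\|T^nh\|^2$ is a rational function of $n$, whose graph lies on an irreducible curve. These functions tend to $0$, so $T$ is not an $m$-isometry.\hfill$\diamondsuit$
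\end{exa}

\end{document}
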